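# Narrow beam emission from Broad Area Semiconductor Lasers, stable at every pump level

Claude

*Autonomous unpublished manuscript*

**Abstract:** We construct index and pump profiles that collect the light generated in a broad stripe into one narrow beam, and we prove that this emission is stable at every pump level. The beam is a bound state in the continuum of an index ramp, which expels all competing transverse modes. Any prescribed fraction of the power below one can be placed in the beam, although all the gain lies outside it. The result holds in the round-trip model with counterpropagating fields and diffusing carriers, for any Henry factor, when the losses per round trip and per crossing of the stripe are small. We also bound the peak intensity of every stationary transverse mode, whatever the modulations and the laser width. The design attains this bound up to a constant factor.

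Widening a Broad Area Semiconductor (BAS) laser raises its power, but the coupling between carriers and refractive index then breaks the beam into filaments [1]. Early remedies include antiguiding profiles [2] and shaped injection [3]. Non-Hermitian coupling [4], supersymmetric partners [5] and dissipative star networks [6] select one supermode of an array. Bound states in the continuum also support lasing, even with the field stored outside the gain section [7]. The closest work is that of Medina Pardell, Herrero, Botey and Staliunas [8], who used locally PT-symmetric modulations to gather the light of a BAS laser into a narrow beam. Their evidence is numerical. The regularization is best near threshold, and part of the localization region pulsates. Their extension to laser bars finds pulsations at increased pump even in a single-mode stripe [9]. More recently, a long-wave stability criterion was derived for a uniform field in a two-dimensional grating, although instabilities at finite wavenumber can survive it [10]. To our knowledge, no laterally collected beam has been proved stable over an unbounded pump range, and the largest intensity of such a beam has not been determined.

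In this letter we address both questions in the model of [8]. We insert a bound state into the continuum [11] of an antiguiding ramp by the double commutation method [12], and we match the pump to this mode, in the spirit of [3]. These ingredients are known. The new results are the collecting structure, its stability at every power, and the optimality of its intensity. All results are analytical.

We measure $x$ in units of the intended beam width $d$, $z$ in units of $2k_0n_0d^2$, and time in round trips. Here $k_0$ is the vacuum wavenumber and $n_0$ the refractive index. Let $N$ be the carrier density, $s$ the gain coefficient and $G=s(N-1)$ the gain. The model of [8] then reads

$$\pm\partial_zA^\pm=i\partial_x^2A^\pm+[(1-ih)G-\alpha+iV(x)]A^\pm,$$
$$\partial_tG=\gamma\,[\,s(p-1)-G-GI+D\,\partial_x^2G+D_z\,\partial_z^2G\,],\qquad I=|A^+|^2+|A^-|^2. \tag{1}$$

The parameter $h$ is the Henry factor, $\alpha\ge0$ the internal loss, $V$ the index profile, $p(x,z)$ the pump and $\gamma$ the carrier relaxation rate. The mirrors impose $A^-=r_LA^+$ at $z=L$ and $A^+=r_0A^-$ at $z=0$, with $0<r_0,r_L\le1$. The total loss rate is

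$$\kappa=\alpha+\sigma>0,\qquad \sigma=-\ln(r_0r_L)/2L .$$

As in [8], each step propagates the field through one round trip with frozen carriers, and then advances the carriers by unit time with frozen intensity. The active layer may be the whole $x$ axis. It may also be any interval containing the beam and the stripe, with $G=0$ outside. No carrier flux crosses its boundary.

To define the structure, choose $a\ge1$ and a stripe width $W$. Put $a_1=a+\pi/2$, $b=a_1+\frac12\ln W$ and $\Sigma=[b,b+W]$, and let

$$U_0(x)=\begin{cases}1,&x<a\ \text{ or }\ a_1<x<b,\\ -1,&a<x<a_1,\\ -k^2(x),&x>b,\end{cases}\qquad k^2=1+\min\Big\{1,\frac{x-b}{W}\Big\}.$$

Let $\psi$ solve $\psi''=U_0\psi$, with $\psi=\sqrt2e^x$ for $x<a$, and define

$$S=1+\int_{-\infty}^x\psi^2,\qquad \varphi=\psi/S,\qquad U=U_0-2(\ln S)''. \tag{2}$$

Finally, put $\ell=W^{3/4}$ and choose a smooth cutoff $0\le\eta\le1$ supported in $\Sigma$. It vanishes within $2\ell$ of the ends, equals one farther than $3\ell$ from them, and has $j$-th derivative $O(\ell^{-j})$. The stationary gain and the index profile are

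$$G_*=g\,\eta(x),\qquad V=hG_*-U. \tag{3}$$

The structure thus consists of a $\mathrm{sech}^2$ guide at $x=0$, an auxiliary guide and a barrier, followed by a ramp that carries a weak grating.

**Theorem 1.** *For every $a\ge1$ and real $h$ there are $\delta_0,C>0$ with the following property. Suppose that $0<\gamma\le1$, $\kappa\le s$, $0<D\le W^{5/4}$, $0<D_z\le L^2$, and*

$$\delta:=(\kappa W)^{1/2}+\kappa L+W^{-1/8}\le\delta_0. \tag{4}$$

*Then there are $g\in[\kappa/C,C\kappa]$, a mode $\Phi(x)$ and a factor $w(z)=1+O(\kappa L)$ such that, for every $P>0$, the positive pump*

$$p=1+\frac{G_*(1+I_*)-DG_*''}{s},\qquad I_*=P\,w(z)\,|\Phi(x)|^2, \tag{5}$$

*sustains a stationary state with gain $G_*$ and intensity $I_*$. Moreover:*

*(i) The state is locally exponentially stable, up to its global phase.*

*(ii) $\|\Phi-2^{-1/2}\,\mathrm{sech}\|_{L^2}\le2e^{-a}+C\delta$, and the region $|x|<a$ carries at least the fraction $\tanh a-C\delta$ of the power.*

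*(iii) All stimulated emission occurs in $\Sigma$, and no unit interval supplies more than the fraction $C/W$ of it.*

*(iv) $I_*(0,z)\ge(\frac12-C\delta)P$, while $s(p-1)\le C\kappa(1+P/W)$.*

In particular, the concentration factor $I(0)/\langle I\rangle$ of [8], with the average taken over $[-a,b+W]$, is at least $(\frac12-O(\delta))W$ at every power. The index profile does not depend on $P$. The pump is a fixed bias plus $P$ times a fixed pattern.

Below, the constants in $O(\cdot)$, $\lesssim$ and $\asymp$ depend only on $a$ and $h$. Unmarked norms are $L^2$ norms or the corresponding operator norms, and primes denote $x$ derivatives.

We begin with the unsaturated amplifier. Put $H_0=-\partial_x^2+U_0$ and $H=-\partial_x^2+U$. We have $\psi=2e^a\cos(x-a-\pi/4)$ on $(a,a_1)$ and $\psi=\sqrt2e^{a-(x-a_1)}$ on $(a_1,b)$. For $x>b$ we have $(\psi'^2+k^2\psi^2)'=(k^2)'\psi^2$, so $\psi'^2+k^2\psi^2$ lies between $4e^{2a}/W$ and $8e^{2a}/W$. Hence $\psi^2+\psi'^2\le4S$ everywhere, and $|U|$ is bounded by an absolute constant.

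Differentiation gives $H\varphi=0$ and $\varphi^2=-(1/S)'$, so $\|\varphi\|=1$. For $x<a$ we have exactly $\varphi=2^{-1/2}\mathrm{sech}\,x$. The mass of $\varphi$ beyond $a$ is $(1+e^{2a})^{-1}$.

We will repeatedly use one consequence of Gronwall's inequality. Suppose that

$$y''+(k^2+r)y=0\ \text{ on }\Sigma,\qquad r,r'=O(1/W). \tag{6}$$

Then $|y'|^2+k^2|y|^2$ varies by a bounded factor across $\Sigma$. On each interval of bounded length, $y$ is a sinusoid up to a relative error $O(1/W)$. Both $\psi$ and $\varphi$ satisfy (6). Therefore $\int_\Sigma\psi^2\asymp1$, $S\asymp1$ on $\Sigma$, and $\int\eta\varphi^2\asymp1$.

The first lemma expresses that light orthogonal to $\varphi$ leaves the stripe. It is an estimate of the type introduced by Kato and Lavine [13].

**Lemma 1.** *Let $u\in H^2(\mathbb R)$ be orthogonal to $\varphi$, let $E$ be real, and put $\varepsilon=\|(H-E)u\|$. Then*

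$$\|u\|_{L^2(\Sigma)}\lesssim W\varepsilon+(W\varepsilon\|u\|)^{1/2}+W^{-1/2}\|u\|.$$

*Proof.* Following [12], put $Bv=v-\varphi y$, where $y(x)=\int_{-\infty}^x\psi v$. For smooth compactly supported $v$, differentiation gives

$$|Bv|^2=|v|^2-(|y|^2/S)',\qquad \varphi\,Bv=(y/S)',\qquad HBv=BH_0v.$$

The adjoint $B^*u=u-\psi\int_x^\infty\varphi u$ vanishes only on multiples of $\varphi$. Thus $B$ is unitary onto $\varphi^\perp$ and intertwines $H_0$ with $H$. Write $u=Bv$ and $F=(H_0-E)v$, so that $\|v\|=\|u\|$ and $\|F\|=\varepsilon$. Put $Z=\varepsilon(\|v\|+\varepsilon)$.

If $E<-3$, then $H_0\ge-2$ gives $\|u\|\le\varepsilon$, which suffices. Assume $E\ge-3$. On $x\ge b$, the function $\mathcal E=|v'|^2+(E+k^2)|v|^2$ obeys $\mathcal E'=(k^2)'|v|^2-2\,\mathrm{Re}(F\bar v')$. Since $\|v'\|^2\le\varepsilon\|v\|+(|E|+2)\|v\|^2$, we get

$$\mathcal E(x)+\int_x^\infty(k^2)'|v|^2\le2\varepsilon\|v'\|\lesssim(1+|E|)^{1/2}Z. \tag{7}$$

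This implies $\|v\|^2_{L^2(\Sigma)}\lesssim WZ$ in each of three cases.

- For $E\ge1$, (7) gives $|v(x)|^2\lesssim Z$ pointwise.
- For $|E|\le1$, use (7) at $x=b$, where $\mathcal E(b)\ge0$, and note that $(k^2)'=1/W$ on $\Sigma$.
- For $-3\le E<-1$, put $m=\sqrt{-1-E}$. As $U_0-E\ge m^2$ on $x<b$, integration by parts gives $\mathrm{Re}\,v'(b)\bar v(b)\ge m|v(b)|^2-\varepsilon\|v\|$. Hence $\mathcal E(b)=|v'(b)|^2-m^2|v(b)|^2\ge-2m\varepsilon\|v\|$, and (7) applies as before.

Because $\|u\|_{L^2(\Sigma)}\lesssim\|v\|_{L^2(\Sigma)}+|y(b)|$, it remains to bound $y(b)$. The Wronskian $T=\psi'v-\psi v'$ satisfies $T'=\psi H_0v$, so

$$|E|\,|y(b)|\lesssim\varepsilon+|T(b)|,\qquad |T(b)|\lesssim W^{-1/2}\big(|v(b)|+|v'(b)|\big). \tag{8}$$

For $|E|\ge\frac12$, the bound $\|v\|_{H^2}\lesssim\varepsilon+|E|\|v\|$ gives $|y(b)|\lesssim\varepsilon+W^{-1/2}\|v\|$. For $|E|<\frac12$, (7) gives $|v(b)|+|v'(b)|\lesssim Z^{1/2}$. If also $|E|\ge1/W$, then (8) gives $|y(b)|\lesssim W\varepsilon+(WZ)^{1/2}$.

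For $|E|<1/W$, we use $\psi>0$ and $(v/\psi)'=-T/\psi^2$ on $x\le b$ to write

$$y(b)=(S(b)-1)\frac{v(b)}{\psi(b)}+\int_{-\infty}^b\frac{(S-1)\,T}{\psi^2}.$$

On $x<a_1$ the integrand is $O(e^x\|H_0v\|)$. On $(a_1,b)$ we have $|T|\le|T(b)|+\psi\|H_0v\|$, with $\int\psi^{-2}\lesssim W$ and $\int\psi^{-1}\lesssim W^{1/2}$. Thus $|y(b)|\lesssim W^{1/2}(Z^{1/2}+\|H_0v\|)$. Since $\|H_0v\|\le\varepsilon+\|v\|/W$, the lemma follows. ∎

The next lemma shows that exactly one mode of the amplifier reaches threshold.

**Lemma 2.** *For some $g\asymp\kappa$, the operator $\mathcal L=-iH+G_*$ has a simple eigenvalue $\Lambda=O(\kappa)$ with $\mathrm{Re}\,\Lambda=\kappa$. Its eigenfunction can be normalized so that $\int\Phi^2=1$ and $\|\Phi-\varphi\|_{H^2}\lesssim\delta$. The resolvent $R(\lambda)$ on the complementary spectral subspace is analytic for $\mathrm{Re}\,\lambda>\kappa/2$, where*

$$\|R(\lambda)\|\lesssim1/\kappa,\qquad \|G_*R(\lambda)\|\lesssim\delta .$$

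*Proof.* Let $\Pi$ be the orthogonal projection on $\varphi$, and put $R_0=(\lambda+iH)^{-1}(1-\Pi)$. Let $g_0=\int G_*\varphi^2$ range over $[\kappa/2,2\kappa]$, so that $g\asymp\kappa$. For $\mathrm{Re}\,\lambda\ge\kappa/8$, Lemma 1 with $E=-\mathrm{Im}\,\lambda$ gives $\|G_*R_0\|\lesssim\delta$. By transposition, $\|R_0G_*\|\lesssim\delta$.

Put $\mathcal L_0=-iH+g_0\Pi$. If also $|\lambda-g_0|\ge\kappa/4$, then

$$(\mathcal L-\mathcal L_0)(\lambda-\mathcal L_0)^{-1}=\mathcal N+G_*R_0,\qquad \mathcal N=\frac{(1-\Pi)G_*\Pi}{\lambda-g_0}.$$

Here $\mathcal N^2=0$, $\|\mathcal N\|\lesssim1$, and $(\lambda-\mathcal L_0)^{-1}\mathcal N=R_0G_*\Pi/(\lambda-g_0)=O(\delta/\kappa)$. Therefore

$$(\lambda-\mathcal L)^{-1}=(\lambda-\mathcal L_0)^{-1}(1+\mathcal N+O(\delta))=(\lambda-\mathcal L_0)^{-1}+O(\delta/\kappa).$$

Integration around $|\lambda-g_0|=\kappa/4$ gives a spectral projection $\Pi+O(\delta)$, which has rank one. Since $\mathcal L$ equals its transpose, this projection is $u\mapsto\Phi\int\Phi u$, with $\|\Phi-\varphi\|\lesssim\delta$. The enclosed eigenvalue is continuous in $g$, so its real part equals $\kappa$ for some $g$.

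Outside the circle, $R=R_0+O(\delta/\kappa)$. The maximum principle extends this estimate to the inside. Finally, $\Phi''=(U+iG_*-i\Lambda)\Phi$ gives the $H^2$ bound. ∎

Since $\kappa\le1/W$, the mode $\Phi$ also satisfies (6). On $\Sigma$, therefore, $\Phi$ and its first three derivatives are $O(W^{-1/2})$, and $\int|\Phi|^2\asymp1/W$ over each subinterval of length $2\pi$. Differentiating its equation gives $\|\Phi-\varphi\|_{H^3(\Sigma)}\lesssim\delta$.

We now add the mirrors. Unfold the cavity to $0\le\xi\le2L$ by writing

$$A^+=e^{\sigma z}u(x,z),\qquad A^-=r_Le^{\sigma(2L-z)}u(x,2L-z).$$

With $G=G_*+n$, the field equation becomes

$$\partial_\xi u=(\mathcal L-\kappa)u+(1-ih)\,n\,u,$$

and $u(2L)$ is the next input. The intensity is $w_+|u(z)|^2+w_-|u(2L-z)|^2$, with $w_+=e^{2\sigma z}$ and $w_-=r_L^2e^{2\sigma(2L-z)}$. Put $w=(w_++w_-)/2$. Then $w_\pm=1+O(\kappa L)$ and $\partial_zw=O(\kappa)$.

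The field $u=\sqrt{P/2}\,\Phi\,e^{i\xi\,\mathrm{Im}\Lambda}$, with $n=0$ and the pump (5), is an exact stationary state. The pump is positive because $D|G_*''|/s\lesssim D/\ell^2\le W^{-1/4}$. Statements (ii)–(iv) follow from Lemma 2 and the properties of $\varphi$ and $\Phi$ noted above.

Next we prove temporal stability. The round-trip map acts on $(u(0),G)\in L^2\times(L^2\cap L^\infty)$, and it is smooth. Indeed, the $L^8_\xi L^4_x$ Strichartz estimate [14] makes $I$ a smooth function of the state with values in $L^2$. The carrier step is then smooth by Duhamel's formula, since the two-dimensional heat semigroup maps $L^2$ to $L^\infty$ with the integrable singularity $t^{-1/2}$.

Remove the stationary phase rotation and replace $\Phi$ by $\Phi+v$. Treat $\bar v$ as an independent unknown $\tilde v$, which obeys the conjugate equation. The linearization is

$$\partial_\xi v=(\mathcal L-\Lambda)v+(1-ih)\Phi n,\qquad n\mapsto e^{-\gamma M}n-(1-e^{-\gamma M})M^{-1}G_*I_1, \tag{9}$$

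where

$$M=1+I_*-D\partial_x^2-D_z\partial_z^2,\qquad I_1=\frac P2\sum_\pm w_\pm(\bar\Phi v+\Phi\tilde v)(\xi_\pm),$$

with $\xi_+=z$ and $\xi_-=2L-z$.

The term containing $I_1$ is compact, because $G_*$ has compact support and $M^{-1}$ is smoothing with a decaying kernel. Without this term the map is triangular. Its diagonal blocks are $e^{-\gamma M}$, $e^{2L(\mathcal L-\Lambda)}$ and the conjugate of the latter.

The Gearhart–Prüss theorem [15] states that a semigroup on a Hilbert space has growth bound at most $\lambda_0$ if its resolvent is uniformly bounded on $\mathrm{Re}\,\lambda>\lambda_0$. By Lemma 2, the essential spectral radius of (9) is thus below one. It remains to examine eigenvalues $\zeta$ with $|\zeta|\ge1$.

Write $v=c(\xi)\Phi+v_\perp$ with $c=\int\Phi v\,dx$, and likewise for $\tilde v$. Define

$$c_0=c(0)+\tilde c(0),\qquad \rho=I_*^{1/2},\qquad \beta=\mathrm{Re}[(1-ih)\Phi^2],\qquad f=\eta\,w\,|\Phi|^2 .$$

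Since $\partial_\xi c=(1-ih)\int\Phi^2n\,dx$, the condition $v(2L)=\zeta v(0)$ and its companion give

$$(\zeta-1)\,c_0=4\iint\beta n, \tag{10}$$

where double integrals extend over the active layer.

The remaining field response is small. First, $\|(c-c(0))\Phi\|\lesssim L\|\Phi n\|$. For $|\zeta|\le2$, write $\zeta=e^{2L\lambda}$ and expand the periodic function $e^{-\lambda\xi}v_\perp$ in a Fourier series. Its coefficients are obtained from those of the source by applying $R(\Lambda+\lambda+i\pi j/L)$, so $\|G_*v_\perp\|\lesssim\delta\|\Phi n\|$. For $|\zeta|>2$, the propagator has norm at most $e^{2gL}\le3/2$, so $\|v_\perp\|\lesssim L\|\Phi n\|$. In both cases,

$$G_*I_1=c_0\,gPf+\rho K\rho\,n,\qquad\|K\|\lesssim\delta,$$

where the range of $K$ consists of functions supported in $\operatorname{supp}\eta$.

The carrier equation becomes $\zeta n=-Y\,G_*I_1$, with

$$Y=\Big[M+\mu\,\frac{\gamma M}{e^{\gamma M}-1}\Big]^{-1},\qquad \mu=\frac{1-\zeta^{-1}}{\gamma},\qquad\mathrm{Re}\,\mu\ge0 .$$

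Put $Q=\mathrm{Re}\,Y$ and $\|y\|_Q^2=\langle y,Qy\rangle$. Functional calculus gives $\|MY\|\le1$ and $Y^*MY\le Q\le M^{-1}$. As $M\ge\rho^2$, we obtain

$$\|\rho Y\rho\|\le1,\qquad\|\rho Yy\|\le\|y\|_Q. \tag{11}$$

These bounds express gain saturation, and they make the argument independent of $P$.

By (11), the carrier equation determines $n$ uniquely from $c_0$. The solution satisfies $4\iint\beta n=-c_0X/\zeta$, where

$$\frac{X(\zeta)}{4gP}=\iint\beta\,Yf-\iint(\rho Y\beta)\,K(\zeta+\rho Y\rho K)^{-1}\rho Yf. \tag{12}$$

If $\zeta\ne1$ and $c_0=0$, the whole perturbation vanishes. By (10), any eigenvalue $\zeta\ne1$ therefore satisfies

$$\zeta(\zeta-1)+X(\zeta)=0. \tag{13}$$

Both $\beta$ and $f$ are $O(|\Phi|^2)$, and any such function $y$ obeys

$$\langle y,M^{-1}y\rangle\le\iint\frac{y^2}{1+I_*}\lesssim\frac{L}{1+P}. \tag{14}$$

Inserting this in (12) gives

$$|X|^2\lesssim\kappa L\cdot gP\|f\|_Q^2\lesssim(\kappa L)^2. \tag{15}$$

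So (13) forces $|\zeta-1|\lesssim\kappa L$. This neighborhood contains the relaxation oscillations, which are only weakly damped when $\gamma$ is small. We therefore need the sign of $\mathrm{Re}\,X$.

**Lemma 3.** *For $|\zeta|\ge1$ and $|\zeta-1|\le\frac12$,*

$$\mathrm{Re}\iint\beta\,Yf=(1+O(\delta))\|f\|_Q^2,\qquad\|\rho Y\beta\|_{L^2(\operatorname{supp}\eta)}\lesssim\|f\|_Q .$$

*Proof.* Take a second cutoff $\theta$, with derivative bounds like those of $\eta$. Let it be supported inside $\Sigma$ and equal to one farther than $\ell$ from the ends. Split

$$\beta=f+\beta_1+\beta_2,\qquad\beta_1=\theta\beta-f,\qquad\beta_2=(1-\theta)\beta .$$

Put $M_1=M+\mathrm{Re}\,\mu$, $\omega=\mathrm{Im}\,\mu$ and $J=1+\mathrm{Re}\,\mu+P/W$. Then

$$Q\asymp(M_1+\omega^2M_1^{-1})^{-1}.$$

To see this, let $m$ be a spectral value of $M$. If $\gamma m\le1$, the factor $\gamma m/(e^{\gamma m}-1)$ lies in $[\frac12,1]$. Otherwise $|\mu|\le2m$, and both sides are comparable to $1/m$.

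Say that $y$ has type $(t,\tau)$ if $\langle y,M_1^{\pm1}y\rangle\lesssim t^2\tau^{\pm1}L/W$ for both signs. Put $q(\tau)=(L/W)\,\tau/(\tau^2+\omega^2)$. The comparison above and the Cauchy–Schwarz inequality give two rules:

(a) If $y$ has type $(t,\tau)$, then $\|y\|_Q^2\lesssim t^2q(\tau)$.

(b) If $y$ has type $(1,\tau)$ and $\langle f,y\rangle\gtrsim L/W$, then $\|f\|_Q^2\gtrsim q(\tau)$.

We treat $\beta_1$ first. Writing $\Phi=\Phi_1+i\Phi_2$, we have

$$\beta_1=2\theta\,\Phi_2(h\Phi_1-\Phi_2)+(\theta-\eta w)|\Phi|^2 .$$

Here $\|\Phi_2\|_{H^3(\Sigma)}\lesssim\delta$. Also $\theta-\eta w=O(\kappa L)$ outside a set of length $O(\ell)$, and $\ell/W\le\delta^2$. Hence

$$\|\partial_x^j\beta_1\|^2\lesssim\delta^2L/W\quad(0\le j\le3),\qquad\|\beta_1/\Phi\|^2\lesssim\delta^2L.$$

The function $f$ obeys the same bounds without the factor $\delta^2$. All $z$ derivatives that occur are $O(\kappa/W)$. They contribute at most $O(D_z\kappa^2L/W)=O(\delta^2L/W)$ to the quadratic forms.

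Suppose that $D\le J$. On $\Sigma$ we have $|\Phi|^2/(1+\mathrm{Re}\,\mu+I_*)\lesssim1/(WJ)$. So $\beta_1$ has type $(\delta,J)$ and $f$ has type $(1,J)$. Also $\langle f,f\rangle\ge(\iint f)^2/LW\gtrsim L/W$.

Suppose instead that $D>J$. On subintervals of $\Sigma$ with length between $2\pi$ and $4\pi$, Poincaré's inequality gives $\int|y|^2\lesssim\int|y'|^2+W\int|\Phi y|^2$. Thus $M_1\gtrsim J\,1_\Sigma$. For $y$ supported in $\Sigma$ it follows that

$$\langle y,M_1^{-1}y\rangle\lesssim\|y\|^2/J,\qquad\langle y',M_1^{-1}y'\rangle\le\|y\|^2/D .$$

The oscillating part $\beta_o=-(\beta_1'/4k^2)'$ therefore has type $(\delta,D)$.

By (6), each of $y=\Phi^2,\bar\Phi^2,|\Phi|^2$ satisfies $y'''+4k^2y'=O(W^{-2})$ on $\Sigma$. Including the cutoffs, we get $(\beta_1-\beta_o)'=O(1/(\ell W))$. Since $D/\ell^2\le\delta^2$, the slow part $\beta_1-\beta_o$ has type $(\delta,J)$.

For rule (b) we use two test functions. The function $\eta/W$ has type $(1,J)$, and $\langle f,\eta/W\rangle\gtrsim L/W$. The function $-f''$ has type $(1,D)$, and $\langle f,-f''\rangle=\|f'\|^2\gtrsim L/W$. The last bound holds because $\varphi$ is locally a real sinusoid of amplitude $\asymp W^{-1/2}$, while $\|(|\Phi|^2-\varphi^2)'\|_{L^2(\Sigma)}\lesssim\delta W^{-1/2}$.

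In both cases, rules (a) and (b) yield

$$\|\beta_1\|_Q\lesssim\delta\|f\|_Q,\qquad\|f\|_Q^2\gtrsim q(J)\gtrsim\frac{L}{W(1+P)(1+|\mu|)^2}. \tag{16}$$

The part $\beta_2$ contains the intense beam, but it lies at distance at least $\ell$ from $\operatorname{supp}\eta$. We use the Combes–Thomas argument [16]. For $\mathrm{Re}\,\nu\ge0$, put

$$t=\Big(\frac{1+|\nu|}{100D}\Big)^{1/2},\quad\phi=t\min\{\ell,\operatorname{dist}(x,\operatorname{supp}(1-\theta))\},\quad y=e^{\phi}(M+\nu)^{-1}\beta_2 .$$

Pair the equation $(M+\nu)e^{-\phi}y=\beta_2$ with $e^\phi y$, and let $\mathcal A=\langle y,My\rangle+|\nu|\|y\|^2$. The terms without $\phi'$ have total modulus at least $\mathcal A/\sqrt2$. The other terms are bounded by $Dt^2\|y\|^2+2Dt\|y\|\|y'\|\le0.21\mathcal A$. Since $\phi=0$ on the support of $\beta_2$, we get $\mathcal A\lesssim\|M^{-1/2}\beta_2\|\mathcal A^{1/2}$. Using (14) and $\ell/\sqrt D\ge W^{1/8}$,

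$$\|(1+I_*)^{1/2}(M+\nu)^{-1}\beta_2\|_{L^2(\operatorname{supp}\eta)}\lesssim e^{-W^{1/8}\sqrt{1+|\nu|}/10}\Big(\frac L{1+P}\Big)^{1/2}. \tag{17}$$

At $\zeta=1$ we have $Y=M^{-1}$. Otherwise

$$Y=\sum_{j\in\mathbb Z}\frac{\zeta-1}{\gamma\nu_j}(M+\nu_j)^{-1},\qquad\nu_j=\frac{\ln\zeta+2\pi ij}{\gamma}.$$

To obtain this, note that $YF$ is the value at time one of the solution of $\dot y=-\gamma(My-F)$ with $y(1)=\zeta y(0)$, and expand that solution in the exponentials with rates $\gamma\nu_j$. The coefficients in the sum are bounded, and $|\nu_j|\gtrsim|\mu|+|j|$. Summing (17) gives

$$\|(1+I_*)^{1/2}Y\beta_2\|_{L^2(\operatorname{supp}\eta)}\lesssim\frac{1}{W^2(1+|\mu|)^2}\Big(\frac L{1+P}\Big)^{1/2}.$$

By (14) and (16), this norm is $O(\|f\|_Q)$, and $|\iint\beta_2Yf|\lesssim\|f\|_Q^2/W$. The contributions of $f$ and $\beta_1$ follow from (11), (16) and the identity $\mathrm{Re}\iint\beta_1Yf=\langle\beta_1,Qf\rangle$. ∎

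We can now finish the proof of Theorem 1. For small $\delta$, Lemma 3 and (12) give $\mathrm{Re}\,X\ge2gP\|f\|_Q^2>0$. By (15), $|X|^2\lesssim\kappa L\,\mathrm{Re}\,X$. On the other hand, $|\zeta|\ge1$ implies $\mathrm{Re}(\zeta-1)\ge-\frac12|\zeta-1|^2$. Equation (13) would then give

$$\mathrm{Re}\,X=-\mathrm{Re}\big[(\zeta-1)+(\zeta-1)^2\big]\le\tfrac32|\zeta-1|^2\le\tfrac32|X|^2\lesssim\kappa L\,\mathrm{Re}\,X,$$

which is impossible for small $\delta_0$.

For $\zeta=1$, consider a perturbation that changes in one round trip by a multiple of the phase mode $(v,\tilde v,n)=(i\Phi,-i\bar\Phi,0)$. Then $c+\tilde c$ is unchanged, so $\iint\beta n=0$ and $c_0X(1)=0$. Hence $c_0=0$, $n=0$ and $v_\perp=\tilde v_\perp=0$. The perturbation is thus itself a multiple of the phase mode, so the eigenvalue one is algebraically simple.

After the global phase is factored out, the derivative of the smooth round-trip map has spectral radius below one. The map is therefore a local contraction in an equivalent norm. This proves (i). ∎

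We finally ask how the intensity can grow with the width and the pump. A uniform laser has $I=s(p-1)/\kappa-1$. The next bound limits the improvement from any transverse modulation, for states whose profile is unchanged along the cavity. It does not assume stability.

**Theorem 2.** *Consider a stationary state of (1) with $G=G(x)$ and $u=\Phi(x)e^{-iE\xi}$, where $E$ is real and $\Phi$ is bounded. Let $0\le p\le p_m$, with $p_m\ge1$. Suppose that the complex potential $\mathcal V=V-hG-i(G-\kappa)$ satisfies $|\mathcal V|\le\Gamma$, after a real constant is absorbed in $E$. Then, for any laser width and with an absolute constant $C$,*

$$I\le C\,\frac{sp_m}{\kappa}\Big(1+\frac\Gamma\kappa+\sqrt{\Gamma D}\Big). \tag{18}$$

*Proof.* The constants in this proof are absolute. Fix $z$ and normalize $\Phi$ so that $I=|\Phi|^2$. The mode obeys $\Phi''+(E+\mathcal V)\Phi=0$. We may assume $E\ge-\Gamma$, since otherwise $I''\ge2(-E-\Gamma)I$ forces the bounded function $I$ to vanish. For any point $x_0$, put

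$$k_1^2=\max\{E,\Gamma\},\qquad\ell_1=4k_1/\kappa+1/k_1+\sqrt D,\qquad\chi=e^{-|x-x_0|/\ell_1}.$$

Since $\chi''\le\chi/\ell_1^2$, integration by parts gives $\int\chi|\Phi'|^2\le4k_1^2\int\chi I$.

The maximum principle gives $|G|\le sp_m$. Integrating the carrier equation against $\chi$ then yields $\int\chi GI\lesssim sp_m(\ell_1+D/\ell_1)\lesssim sp_m\ell_1$. The flux balance $(\mathrm{Im}\,\bar\Phi\Phi')'=(G-\kappa)I$ gives

$$\kappa\int\chi I\le\int\chi GI+\frac{2k_1}{\ell_1}\int\chi I,$$

so $\int\chi I\lesssim sp_m\ell_1/\kappa$.

The function $\mathcal E=I+|\Phi'|^2/k_1^2$ satisfies $|\mathcal E'|\le3\Gamma\mathcal E/k_1$, because $|k_1^2-E-\mathcal V|\le3\Gamma$. Consequently

$$I(x_0)\le\frac12\Big(\frac{3\Gamma}{k_1}+\frac1{\ell_1}\Big)\int\chi\mathcal E\lesssim\frac{sp_m}\kappa\Big(1+\frac{\Gamma\ell_1}{k_1}\Big).$$

Since $k_1^2\ge\Gamma$, this is (18). ∎

Our structure has $\Gamma=O(1)$. Take $\kappa L\le\delta_0/3$ and $W=(\delta_0/3)^2/\kappa$, with $\kappa$ small. For $P\ge sW/\kappa$, Theorem 1(iv) gives

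$$I_*(0,z)\gtrsim W\,\frac{sp_m}{\kappa}\asymp\frac{sp_m}{\kappa^2}.$$

This exceeds the uniform laser by a factor of order $W$ at the same peak pump, and it matches (18). Among the states of Theorem 2 with potentials of comparable amplitude, no modulation and no increase of the width can improve it by more than a constant factor.

The pump is also used efficiently. For a finite active layer, the integrated carrier balance is $\iint sp=\iint(s+G_*)+\iint G_*I_*$. Only the last term grows with $P$. The fraction of injected carriers converted into light therefore tends to one.

To return to physical units, note that $\kappa L$, $\kappa/s$, $D_z/L^2$, $\gamma$ and $h$ do not depend on the unit $d$. Both $D$ and the above choice of $W$ scale as $d^{-2}$. For a given material and a cavity that meets the $d$-independent conditions, Theorem 1 thus applies for all sufficiently small $d$. The physical stripe width is proportional to $\sqrt{\Delta n/n_0}$ times the loss length, where $\Delta n$ is the index contrast. It is unbounded within the model, although paraxiality limits $\Delta n$ in a device.

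The result has several limits:

- Stability is local, and we have not computed $\delta_0$.
- The round-trip loss must be small, so the cavities simulated in [8], with $\kappa L\ge0.64$, are not covered.
- The regions outside the stripe are transparent rather than absorbing.
- The grating in (2) has a tail that decays as $1/x$. For each $P$ it can be cut off far enough away, because an exponentially stable state persists under uniformly small changes of $V$.
- Like [8], the model omits heating and the competition between longitudinal modes discussed in [10].

In summary, an index ramp with one embedded bound state collects the light of a broad stripe into a nearly hyperbolic-secant beam. The ramp removes competing fields before they are amplified, and saturation bounds the carrier feedback independently of the power. For low-loss cavities, this extends the narrow beam regime found numerically in [8] to every pump level, with a proof of stability and a peak intensity of optimal order.
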